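# A Short Proof That Quasigeodesic Star Unfoldings Do Not Overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh, O'Rourke and Vîlcu unfold a convex polyhedron by cutting a shortest path from each vertex to a quasigeodesic loop $Q$, together with all of $Q$ except one segment. We give a short proof that this produces a simple polygon. Once circular sectors are sewn into the cuts, the boundary of each half turns the wrong way by less than $\pi$ in total, which forces the half to lie between two graphs. The supporting segment along which the original argument joins the halves need not exist. We show that a segment at the loop point can always be used instead.

## 1. Introduction

The star unfolding of a convex polyhedron with respect to a point is due to Alexandrov [1], and Aronov and O'Rourke [2] proved that it does not overlap. Itoh, O'Rourke and Vîlcu [5] replaced the point by a quasigeodesic loop $Q$. They unfold the two sides of $Q$ separately and then join them along one segment.

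The difficult side is the one with a reflex angle. It is treated in [5] by a case analysis of how its boundary could cross itself. The journal version [6] uses cut loci, Alexandrov's gluing theorem, and two extensions of the theorem of [2]. Kiazyk and Lubiw [7] later simplified the proof for a point, by an induction along the cut locus, and extended it to a class of curves that includes geodesic loops.

The proof here needs no cut locus, no induction, and no earlier unfolding theorem. One elementary lemma flattens both halves, whatever the curvatures and however many cuts end at the loop point. The theorem of [5], that the halves do not overlap when joined along a *supporting* segment, follows at once.

It is also asserted in [5] that a supporting segment always exists, and the algorithm of [6] calls for one too. Section 2 shows that there may be none. Section 5 therefore proves separately that a suitable segment always exists, so that the unfolding works for every $\mathcal P$ and $Q$. Apart from Gauss–Bonnet, the only theorem cited in the proofs is the classical triangle comparison theorem, used once.

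**Sources of the ideas.** Lemma 1, the filling of cuts (with triangles, following Alexandrov), and a turning estimate close to Lemma 2 are in [5]. Lemma 3 is a version for flat disks of a criterion of Paatero and Umezawa: boundary rotation less than $4\pi$ implies univalence and convexity in one direction [9, 10]. The direction is chosen as in Milnor [8]. Ghomi [4] has also applied an embedding criterion with two monotone boundary arcs to unfoldings. Doubling a half appears in [6]. My account of [7] rests on its abstract and on memory, and I have not checked how [6] and [7] carry out the joining step. I therefore claim no priority for noticing the gap.

**Quasigeodesic Loops.** Let $\mathcal P$ be a convex polyhedral surface, possibly a doubly covered polygon. A simple closed polygonal curve $Q\subset\mathcal P$ is a *quasigeodesic loop* if the surface angle on each side of it is at most $\pi$, except possibly at one *loop point* $x$. If there is no exception, $Q$ is a *closed quasigeodesic*.

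**Curvature.** The curvature $\omega(v)\in(0,2\pi)$ of a vertex $v$ is $2\pi$ minus the total angle at $v$. A *flat disk* is a compact disk, glued from planar pieces, with total angle $2\pi$ at each interior point. Being simply connected, it has a *development*, a locally isometric map to the plane. We traverse its boundary with the disk on the left. By Gauss–Bonnet, the net turn of the boundary is $2\pi$.

**Notation.** The loop $Q$ has length $L$ and bounds two closed halves $A$ and $B$. Their angles at $x$ are $\alpha\le\beta$ respectively. Put $\theta=\max(0,\beta-\pi)$. Since $\alpha>0$ and $\alpha+\beta\le2\pi$,
$$0\le\theta<\pi,\qquad \alpha\le\pi-\theta .$$
For each vertex $v$, fix any shortest path $\operatorname{sp}(v)$ from $v$ to $Q$. Its length is $\ell(v)$, and its endpoint $v'$ is the *projection* of $v$. A vertex on $Q$ is its own projection and needs no cut.

The projections divide $Q$ into *segments*. These are straight, with one exception: if $x$ is not a projection, the segment through $x$ may bend there. In that case $x$ has no curvature, so cutting one of the two straight parts would not change the planar layout. A straight segment is *supporting* if each unfolded half lies on one side of the line through it.

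## 2. An Example

Let $\mathcal P$ be the doubly covered convex quadrilateral with vertices
$$v_0=(0,0),\quad v_1=(10,20),\quad v_2=(11,23),\quad v_3=(-10,20)$$
in the $(X,Y)$-plane. Let $Q$ start at $x=(0,5)$ on the top face, run to $(\frac32,3)$, cross the bottom face to $(-\frac32,3)$, and return to $x$ on the top face. The reflections of $x$ in $v_0v_1$ and $v_0v_3$ are $(4,3)$ and $(-4,3)$, so $Q$ is a geodesic loop. The half $B$ contains $v_1,v_2,v_3$.

These three vertices satisfy $4(Y-5)>3|X|$. This makes $x$ their nearest point on the triangle traced by $Q$, so all three project to $x$ across the top face.

To unfold $B$, keep its bottom part fixed and flip the four top triangles outward. Then $Q$ becomes the single edge from $(-4,3)$ to $(4,3)$. The triangle $xv_1v_2$ flips across the line $3X-Y=10$, which sends $x$ to $(9,2)$. The unfolded half thus has points on both sides of the line $Y=3$, and **no segment of $Q$ is supporting**. The inequalities are strict, so the example persists when one vertex is lifted slightly to form a tetrahedron.

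**Algorithm.** We keep the three steps of [5] and change only the choice made in the last.

1. Cut every $\operatorname{sp}(v)$.
2. Develop each half in the plane.
3. Join the halves along one segment $s$, leaving the rest of $Q$ cut.

## 3. Shortest Path Cuts

**Lemma 1.** *Each cut lies in one half, where it makes an angle of at least $\pi/2$ with both branches of $Q$. Distinct cuts are disjoint off $Q$. Consequently, at a point where a half has angle at most $\pi$, at most one cut of that half ends, and it is orthogonal to both branches.*

**Proof.** A cut meets $Q$ only at its end, and an acute angle there could be shortcut. A shortest path has no corner and passes through no vertex, because an angle less than $\pi$ on either side could be shortcut.

Suppose $\operatorname{sp}(v)$ and $\operatorname{sp}(w)$ share a point $p\notin Q$, with $v\ne w$. Their parts after $p$ have equal length. So following the first to $p$ and the second afterwards is again a shortest path, and it has no corner. Hence the two cuts reach $p$ in the same direction. Traced backward, they coincide until one reaches its vertex, through which the other then passes. This is impossible. ∎

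## 4. Flattening the Halves

Let $P$ be either half. Open each of its cuts $\operatorname{sp}(v)$, and sew in a circular sector with center $v$, radius $\ell(v)$ and angle $\omega(v)$. The result $\hat P$ is a flat disk containing the cut half. Its boundary consists of straight edges, which come from $Q$, and circular arcs, which turn left.

**Lemma 2.** *The boundary of $\hat A$ never turns right. The boundary of $\hat B$ turns right only at images of $x$, and by $\theta$ in total.*

**Proof.** Consider a point of $Q$ where $P$ has angle at most $\pi$. If no cut ends there, there is no right turn. If one does, it is orthogonal to $Q$, so its arc is tangent to both neighboring edges.

This leaves the point $x$ in $B$ when $\beta>\pi$. If no cut ends there, the right turn is $\beta-\pi$. Otherwise $k\ge1$ cuts divide $\beta$ into angles $\beta_0,\dots,\beta_k$, with $\beta_0,\beta_k\ge\pi/2$. Each sector adds a right angle at both ends of its arc. So the right turns at the images of $x$ are
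$$\beta_0-\tfrac\pi2,\quad \beta_1,\ \dots,\ \beta_{k-1},\quad \beta_k-\tfrac\pi2 ,$$
and their sum is $\beta-\pi$. ∎

**Lemma 3.** *Let $D$ be a flat disk bounded by finitely many straight edges and circular arcs. Suppose $\partial D$ turns right only at corners, and by less than $\pi$ in total. Then the development of $D$ is injective. After a suitable rotation, no straight edge is vertical and the image is the region between two graphs. If there is no right turn, the image is convex.*

**Proof.** Let the tangent direction of $\partial D$ sweep through the turn at each corner. The directions swept during right turns, together with their opposites, form a closed set of measure less than $2\pi$. Rotate so that the two vertical directions avoid this set and the directions of the straight edges.

The tangent now passes each vertical direction only counterclockwise. Its net turn is $2\pi$, so it passes each exactly once. Thus $\partial D$ consists of two arcs: $\Gamma$, along which the abscissa strictly increases, and $\Gamma'$, along which it strictly decreases. The abscissa has no interior extremum, so its extreme values on $D$ are taken only at the two common ends of these arcs. Away from those ends, $D$ lies locally above $\Gamma$ and locally below $\Gamma'$.

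From any other point of $D$, move straight down for as long as possible. The motion must stop on $\Gamma$, at its unique point with the given abscissa. Two points with the same image therefore lie on the same vertical geodesic, at the same height, and so they coincide. Moving up instead ends on $\Gamma'$, so the image is the region between the two graphs.

If there is no right turn, the lower graph is convex and the upper graph is concave. ∎

By Lemmas 2 and 3, we may regard $\hat A$ and $\hat B$ as plane regions, with $\hat A$ convex. Removing the sectors shows that **each half unfolds to a simple polygon**.

## 5. Joining the Halves

Halves joined along a supporting segment lie on opposite sides of a line, so they do not overlap. It remains to find a good segment in all cases. We will use the following observation.

> **(E)** At every projection, at least one of $\partial\hat A$ and $\partial\hat B$ stops being straight.

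Indeed, either a cut ends there and an arc begins, or the point is a vertex and one of its two angles is less than $\pi$.

**Closed Quasigeodesics.** If $\theta=0$, both regions are convex, and every segment $s$ is supporting. Joined along $s$, each region meets the line through $s$ in a single edge. By (E), these two edges have exactly $s$ in common.

**Loops.** From now on $\theta>0$. Then $\alpha<\pi$, so no cut of $A$ ends at $x$, and $\hat A$ has a corner of angle $\alpha$ there. The first two lemmas below say that this corner limits how far $\hat A$ can reach.

We use the Alexandrov–Toponogov comparison theorem [3, Chapters 4 and 10] in the following form. On a closed polyhedral surface with no total angle above $2\pi$, take a triangle of shortest paths and the planar triangle with the same side lengths. Then each angle is at least the corresponding planar angle, and each corner is at least as far from the midpoint of the opposite side as it is in the plane.

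**Lemma 4.** *If $v$ is an interior vertex of $A$, then both arcs of $Q$ from $v'$ to $x$ have length at least $\ell(v)\tan(\theta/2)$.*

**Proof.** Glue $A$ to a mirror copy along $Q$. No total angle of the resulting surface exceeds $2\pi$. Let $v^*$ be the copy of $v$, and write $\ell=\ell(v)$. Every path from $v$ to $v^*$ meets $Q$, so $\operatorname{sp}(v)$ and its copy form a shortest path of length $2\ell$ with midpoint $v'$.

The triangle $vxv^*$ is isosceles. Its angle at $x$ is at most $\alpha$, because the total angle there is $2\alpha$. The planar triangle with the same sides therefore has apex angle at most $\alpha$, and its median from the apex is at least $\ell\cot(\alpha/2)\ge\ell\tan(\theta/2)$. The distance from $x$ to $v'$ is at least as large. ∎

Identify the plane with $\mathbb C$. Place $\hat A$ in the lower half-plane, with $x$ at $0$ and either of the two edges at $x$ along the positive real axis. By convexity,
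$$\pi+\theta\le\arg z\le2\pi\qquad\text{for all } z\in\hat A\setminus\{0\}. \tag{1}$$

**Lemma 5.** *If $0<\phi\le\theta/2$, then $\operatorname{Im}(e^{i\phi}z)<L\sin\phi$ for all $z\in\hat A$.*

**Proof.** Let $z$ travel clockwise around $\partial\hat A$ from $0$, with direction $e^{-i\psi}$. Then $\psi$ increases from $0$ to $\pi+\alpha$. Let $\rho$ be the length of the part of $Q$ not yet traversed, and put
$$F=\operatorname{Im}\bigl[e^{i\phi}(z+\rho e^{-i\psi})\bigr].$$
Initially $F=L\sin\phi$, and $F$ is constant along straight edges. Along an arc of radius $\ell$, or at a corner with $\ell=0$,
$$\frac{dF}{d\psi}=\ell\sin(\phi-\psi)-\rho\cos(\phi-\psi).$$
For $0<\psi<\phi$ this is negative, because $\rho>0$ and, by Lemma 4, $\rho\ge\ell\tan\phi$. So $F<L\sin\phi$ when $\psi=\phi$. At that moment $F=\operatorname{Im}(e^{i\phi}z)$, and $z$ maximizes this linear function over the convex set $\hat A$. ∎

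**Lemma 6.** *There is a segment $s$ containing $x$ such that $\hat A$ and $\hat B$, joined along $s$, intersect exactly in $s$.*

**Proof.** Orient $Q$ with $B$ on its left. Let $C$ be the part of $\partial\hat B$ that runs from the image of $x$ where $Q$ starts to the image where $Q$ ends. It has length at least $L$ and makes no right turn between its ends.

Apply Lemma 3 to $\hat B$. After a half-turn if necessary, the first edge of $C$ lies on the lower graph $\Gamma$. Now move $\hat B$ so that this edge leaves $0$ along the positive real axis. The former upward direction becomes $e^{iu}$ with $0<u<\pi$. Let $\nu\in[u-\pi,u]$ denote the direction angle of $\Gamma$, so that $\nu=0$ on the first edge of $C$. By Lemma 2, $\nu$ never drops by more than $\theta$ from one point of $\Gamma$ to a later one.

*Choice of $s$.* Let $-\phi\le0$ be the minimum of $\nu$ from the first edge of $C$ onward. Suppose $\phi>0$. Then $\Gamma$ contains all of $C$, along which $\nu$ rises from $0$ to some $\kappa\ge0$. Let $\kappa+\phi'$ be the maximum of $\nu$ up to the last edge of $C$. The drop from this maximum to $-\phi$ gives $\kappa+\phi'+\phi\le\theta$.

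Passing to the mirror image reverses $Q$, preserves $\kappa$, and exchanges $\phi$ with $\phi'$. Doing so if $\phi>\phi'$, we may assume that
$$\phi=0\qquad\text{or}\qquad \kappa+2\phi\le\theta. \tag{2}$$
Let $s$ be the segment along which $Q$ leaves $x$. Attaching $\hat A$ along $s$ puts it in the position of (1).

*The intersection.* Let $w\in\hat A\cap\hat B$. By Lemma 3, $w$ is reached from $0$ by a path that follows $\Gamma$ and then moves in direction $e^{iu}$. Either part may be trivial. There are three cases.

1. *The path does not follow $\Gamma$ backward, and $\nu\ge0$ on the part it follows.* Its direction angles lie in $[0,u]$, while $\operatorname{Im}w\le0$. So the path runs along the positive real axis. Thus $w$ lies on the straight edges of both regions that leave $0$ in this direction, and $w\in s$ by (E).

2. *The path follows $\Gamma$ forward, and $\nu<0$ somewhere on it.* Then $\phi>0$ and the path contains $C$. Its direction angles lie in $[-\phi,u]\subseteq[-\phi,\pi-\phi]$, so $\operatorname{Im}(e^{i\phi}z)$ never decreases along it. On $C$, (2) gives $\phi\le\nu+\phi<\pi-\phi$, so this function grows at rate $\sin(\nu+\phi)\ge\sin\phi$. Hence $\operatorname{Im}(e^{i\phi}w)\ge L\sin\phi$. Since $\phi\le\theta/2$, this contradicts Lemma 5.

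3. *The path follows $\Gamma$ backward for a positive length.* As $\Gamma$ is a graph, $u<\arg w<u+\pi$, and (1) gives $\theta<u$. We have $\nu\le\theta$ before $0$, so the direction angles of the path lie in $[u,\pi+\theta]$, an interval of length less than $\pi$. By (1), the path must be straight with direction angle $\pi+\theta$, and $\alpha=\pi-\theta$.

   So $\partial\hat B$ arrives at $0$ along a straight edge rather than an arc, which means that no cut ends at $x$. Also $\alpha+\beta=2\pi$, so $x$ is not a vertex. Therefore $s$ continues through $x$. The point $w$ lies on the straight edges of both regions along which $Q$ returns to $x$, and again $w\in s$ by (E). ∎

Two simple polygons that intersect exactly in a common boundary arc form a simple polygon. Removing the sectors, we obtain the result.

**Theorem 7.** *Let $Q$ be a quasigeodesic loop on a convex polyhedral surface $\mathcal P$, and cut any one shortest path from each vertex to $Q$.*

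*(a) Each half unfolds to a simple polygon, and the halves do not overlap when joined along any supporting segment.*

*(b) There is always a segment $s$ such that cutting all of $Q$ except $s$ unfolds $\mathcal P$ to a simple planar polygon. If $Q$ is a closed quasigeodesic, every segment works. Otherwise, one of the at most two segments containing the loop point works.*

## 6. Future Work

Lemmas 1–3 apply in the same way to a half with several reflex corners, provided their excesses over $\pi$ sum to less than $\pi$. In particular, both halves unfold without overlap for the curves proposed in [5] that have one exceptional point on each side. Section 5 uses the convexity of $\hat A$, so it does not decide whether those halves can always be joined.

## Appendix: Symbol Glossary

| Symbol | Meaning |
|---|---|
| $Q,\ L,\ x$ | the loop, its length, its loop point |
| $A,\ B$ | the halves, with angles $\alpha\le\beta$ at $x$ |
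| $\theta$ | $\max(0,\beta-\pi)$ |
| $\operatorname{sp}(v),\ \ell(v),\ v'$ | the cut from $v$, its length, its end on $Q$ |
| $\hat A,\ \hat B$ | the halves with sectors sewn in |
| $\Gamma,\ \nu,\ e^{iu}$ | the lower graph, its direction angle, the upward direction |
| $C,\ \kappa$ | the part of $\partial\hat B$ that follows $Q$, and its turn |
| $-\phi$ | the minimum of $\nu$ from the first edge of $C$ onward |
| $s$ | the uncut segment |
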